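\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tRic}{\widetilde{\mathrm{Ric}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the weighted ambient metric theorem]{A short proof of
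the ambient metric theorem for manifolds with density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{ambient metric; manifold with density; Ricci flow; Killing horizon}
\subjclass[2020]{Primary 53C18; Secondary 53E20, 53B30}

\begin{abstract}
We give a short proof of Khaitan's theorem that every weighted conformal class
of manifolds with density has a weighted ambient space, unique up to
ambient-equivalence. In coordinates adapted to the ambient potential, the
ambient equations become a Ricci flow equation for the inverse ambient metric.
A boost scaling then gives uniqueness in one induction, without computing any
curvature component of the unknown metric. Existence follows from a formal
first-order flow and the weighted Bianchi identity.
\end{abstract}
\maketitle

\section{Introduction}
Fefferman and Graham~\cite{FG} attach to a conformal manifold a formally Ricci
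flat space of two more dimensions. This ambient space is the standard source of
local conformal invariants and of conformally covariant operators~\cite{GJMS}.

A \emph{manifold with density} $(M^n,g,\phi,\lambda)$ carries a Riemannian
metric $g$, a measure $e^{-\phi}\mathrm{dvol}_g$ and a parameter
$\lambda\in\bR$. It is the setting of Perelman's $\mathcal F$- and
$\mathcal W$-functionals~\cite{Perelman}. Here a conformal change alters $\phi$
and keeps $g$, and the role of the Ricci flat equation is played by the gradient
Ricci soliton equation.

Conformal invariants attached to a measure were studied by Chang, Gursky and
Yang~\cite{CGY}, and by Case~\cite{Case16,Case17}. Case and Khaitan~\cite{CK}
built an ambient space for smooth metric measure spaces with finite dimensional
parameter, and Khaitan~\cite{Khaitan} then built one for manifolds with density.
In this paper, we give a simpler proof of the main theorem of~\cite{Khaitan}.

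The statement involves the weighted invariants
\begin{equation}\label{invariants}
\begin{aligned}
P_\phi&=\Ric+\nabla^2\phi-\lambda g,\\
F_\phi&=\Delta\phi-|\nabla\phi|^2+2\lambda\phi-n\lambda,\\
Y_\phi&=-\tfrac12\big(R+|\nabla\phi|^2-2\lambda\phi\big).
\end{aligned}
\end{equation}
A weighted ambient space is a Lorentzian manifold with density
$(\tG,\tg,\tphi,\lambda)$, where $\tG\subset\bR_v\times M\times\bR_u$, which
extends $(g,\phi-v)$ off the hypersurface $u=0$ and whose invariants $\tP$ and
$\tF$ vanish there to infinite order. The metric $\tg$ is independent of $v$,
and $\partial_v\tphi=-\rho$, where throughout
\[
\rho:=1-\lambda u.
\]
The full definitions are in Section~\ref{sec:ambient}. For $\lambda\neq0$, the
homogeneity condition printed in~\cite{Khaitan} has to be read in the form just
stated, which is the form used there; see Remark~\ref{homogeneity}.

\begin{theorem}[{\cite[Theorem 1.1]{Khaitan}}]\label{main}
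Every weighted conformal class $(M^n,g,[\phi],\lambda)$ has a weighted ambient
space, and any two such spaces are ambient-equivalent.
\end{theorem}

We place no restriction on $n$ or $\lambda$, and $M$ need not be compact.
Existence comes from the following explicit family. We write $\equiv$ for
equality to infinite order at $u=0$, and a prime for $\partial_u$.

\begin{theorem}\label{model}
Let $(g_u,\phi_u)$ be a smooth family of metrics and functions on $M$ with
$(g_0,\phi_0)=(g,\phi)$, and let $P_u,Y_u$ be its invariants~\eqref{invariants}.
Let $H=H(x,u)$ be smooth. If
\begin{equation}\label{flow}
\rho\,g_u'\equiv2P_u,\qquad \rho\,\phi_u'+\tfrac12\rho^2H\equiv-Y_u,
\end{equation}
then
\begin{equation}\label{ansatz}
\tg=2\,du\,dv+g_u+H\,du^2,\qquad \tphi=\phi_u-\rho v
\end{equation}
defines a weighted ambient space for $(M^n,g,[\phi],\lambda)$.
\end{theorem}

The choice $H=0$ gives the normal form of~\cite{Khaitan}. Taking instead
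$\phi_u=0$, we see that every weighted ambient space is equivalent to
\begin{equation}\label{ricci-form}
\tg=2\,du\,dv+g_u+\rho^{-2}R_u\,du^2,\qquad\tphi=-\rho v,
\end{equation}
where $g_u$ is a formal solution of the rescaled backward Ricci flow
$\rho g_u'=2(\Ric_u-\lambda g_u)$.

The proof in~\cite{Khaitan} follows the plan of~\cite{FG}. It puts the metric in
a normal form by means of null geodesics, and computes the six blocks of $\tP$
for a general metric in that form. It then runs three inductions: one removes
$\tg_{vv}$ and $\tg_{vi}$, one determines $(g_u,\phi_u)$, and one obtains the
remaining equations from the Bianchi identity.

Our main simplification is in the uniqueness proof. We choose $v$ so that
$\tphi=-\rho v$, and straighten the gradient of $v$. The equations $\tP\equiv0$
and $\tF\equiv0$ then express $\partial_u\tg^{-1}$ through the Ricci tensor of
$\tg$. That tensor contains second derivatives in $u$, so this is not yet a
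recursion. It becomes one if orders of vanishing are measured with the boosts
$(v,x,u)\mapsto(v/\eps,x,\eps u)$. Integration in $u$ gains one such order, and
the Ricci tensor loses none because it commutes with diffeomorphisms. Thus we
need no geodesics, no curvature formulas for the unknown metric, and no separate
argument for $\tg_{vv}$ and $\tg_{vi}$.

Several ingredients have earlier sources. The proof of Theorem~\ref{model}
adapts an argument of Tseytlin~\cite[Section 2]{Tseytlin} on string backgrounds,
which covers the case $\lambda=0$. He assumes that $\partial_v$ is parallel, so
his argument does not give the uniqueness in Theorem~\ref{main}. Ambient metrics
with a $du^2$ term appear in~\cite[Section 5]{Khaitan}, and~\eqref{ricci-form}
is a Lorentzian relative of the approximate solitons of Cabezas-Rivas and
Topping~\cite{CT}. The boosts are those that define the near-horizon limit of a
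degenerate Killing horizon; see Li and Lucietti~\cite[Section 2.1]{LL}, who also
expand the metric in $\eps$. For formal uniqueness at non-degenerate vacuum
Killing horizons, see~\cite{KP,MS}.

The paper has three further sections. In Section~\ref{sec:background}, we
collect the standard facts that we use. In Section~\ref{sec:ambient}, we define
weighted ambient spaces and choose coordinates on them. In
Section~\ref{sec:formal}, we prove Theorems~\ref{main} and~\ref{model}.

\section{Background}\label{sec:background}
In this section, we record two weighted identities and two textbook results.

The invariants~\eqref{invariants} make sense in any signature, with $n$ the
dimension of the manifold in question. Write
$\dv_\phi S=\dv S-S(\nabla\phi,\dots)$ for the weighted divergence of a
covariant tensor $S$.

\begin{lemma}
In any signature,
\begin{equation}\label{bianchi}
F_\phi=\tr P_\phi+2Y_\phi,\qquad \dv_\phi P_\phi=d(\tr P_\phi+Y_\phi).
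\end{equation}
\end{lemma}
\begin{proof}
The first identity is immediate. The second is the weighted Bianchi identity.
From $\dv\Ric=\frac12dR$ and
$\dv\nabla^2\phi=d\Delta\phi+\Ric(\nabla\phi,\cdot)$ we get
\[
\dv_\phi P_\phi=\tfrac12dR+d\Delta\phi-\tfrac12d|\nabla\phi|^2+\lambda\,d\phi
=d(\tr P_\phi+Y_\phi).\qedhere
\]
\end{proof}

\emph{Borel's lemma} says that every formal power series in $u$ whose
coefficients are smooth tensor fields on $M$ is the Taylor series at $u=0$ of a
smooth family of tensor fields. This follows from~\cite[Theorem 1.2.6]{Hormander}
and a partition of unity.

The \emph{flowout theorem}~\cite[Theorem 9.20]{Lee} says the following. Let $W$
be a vector field near $M\times\{0\}$ in $M\times\bR$ that is transverse to
$M\times\{0\}$, and let $\Psi(x,u)$ be the time $u$ flow of $W$ starting at
$(x,0)$. Then $\Psi$ is a diffeomorphism between neighborhoods of
$M\times\{0\}$, and $\Psi^*W=\partial_u$.

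\section{Weighted ambient metric}\label{sec:ambient}
In this section, we recall the definitions of~\cite[Section 3]{Khaitan}, and
bring an arbitrary weighted ambient space into adapted form.

The weighted conformal class of $\phi$ is
$[\phi]=\{\phi+\omega\mid\omega\in C^\infty(M)\}$. Let $\mG\to M$ be the bundle
whose fiber at $x$ consists of the values at $x$ of the members of $[\phi]$. It
carries the pullback $\boldsymbol g$ of $g$ and a tautological function
$\boldsymbol\phi$. The representative $\phi$ identifies $\mG$ with $\bR\times M$
through the coordinate $v=\phi-\boldsymbol\phi$. Let $u$ be the second
coordinate on $\mG\times\bR$, and let $\iota(z)=(z,0)$. On $\{\rho>0\}$, the
\emph{dilations} are
\[
\delta_s(v,x,u)=(v-s/\rho,x,u).
\]
Changing the representative adds a function of $x$ to $v$, and so affects
neither $\partial_v$ nor $\delta_s$.

The indices $i,j,k,l$ refer to coordinates on $M$. The indices $a,b$ range over
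these and $u$, and $I,J$ range over all coordinates. We write $S=O(u^k)$ if $S$
is $u^k$ times a smooth tensor; for $k\leq0$ this is no condition. Thus
$S\equiv0$ means that $S=O(u^k)$ for every $k$, and such relations may be
differentiated. Finally, $2\,du\,dv=du\otimes dv+dv\otimes du$.

\begin{definition}\label{ambient}
A \emph{pre-ambient space} for $(M^n,g,[\phi],\lambda)$ is a tuple
$(\tG,\tg,\tphi,\lambda)$ such that
\begin{enumerate}[label=(\roman*)]
\item $\tG\subset\{\rho>0\}$ is a dilation-invariant open neighborhood of
$\mG\times\{0\}$, so that $\tG=\bR\times U$ with $U\subset M\times\bR$;
\item $\tg$ is a smooth metric of signature $(n+1,1)$ on $\tG$, and
$\tphi\in C^\infty(\tG)$;
\item\label{homog} $\tg$ is independent of $v$, and
$\delta_s^*\tphi=\tphi+s$, that is, $\partial_v\tphi=-\rho$;
\item\label{initial}
$(\iota^*\tg,\iota^*\tphi)=(\boldsymbol g,\boldsymbol\phi)$; and
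\item\label{straight} $\tn_{\partial_v}\partial_v=O(u)$.
\end{enumerate}
It is a \emph{weighted ambient space} if its invariants satisfy $\tP\equiv0$ and
$\tF\equiv0$.
\end{definition}

By~\eqref{bianchi}, the last two conditions are equivalent to $\tP\equiv0$ and
$\tY\equiv0$.

\begin{remark}\label{homogeneity}
In~\cite[Definition 3.1]{Khaitan}, the condition on $\tg$ in~\ref{homog} is
printed as $\delta_s^*\tg=\tg$. It is restated directly afterwards as
independence of $v$, and is used in that form. The two conditions agree when
$\lambda=0$. When $\lambda\neq0$, only the second can be meant: the first gives
$\delta_s^*\tF=\tF+2\lambda s$, which rules out $\tF\equiv0$.
\end{remark}

\begin{definition}
Two pre-ambient spaces are \emph{ambient-equivalent} if there is a
diffeomorphism $\psi$ between dilation-invariant neighborhoods of
$\mG\times\{0\}$ in them that commutes with dilations, is the identity on
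$\mG\times\{0\}$, and satisfies $\psi^*\tg_2\equiv\tg_1$ and
$\psi^*\tphi_2\equiv\tphi_1$.
\end{definition}

This is an equivalence relation, and we may shrink $U$ freely. Suppose that
$\psi$ is the identity on $\mG\times\{0\}$ and preserves $\partial_v$ and
$\rho$. Then it commutes with dilations, and pulls a weighted ambient space back
to an equivalent one. We use only diffeomorphisms of this kind.

Condition~\ref{initial} says that $\tg_{vv}=\tg_{vi}=0$ and $\tg_{ij}=g_{ij}$ at
$u=0$. Since $\partial_v$ is Killing,
$\tn_{\partial_v}\partial_v=-\frac12\tn(\tg_{vv})$. Hence~\ref{initial}
and~\ref{straight} give
\begin{equation}\label{orders}
\tg_{vi}=O(u),\qquad\tg_{vv}=O(u^2).
\end{equation}
At $u=0$, the one-form $\tg(\partial_v,\cdot)$ is a nonzero multiple of $du$, so
$\tn u$ is a nonzero multiple of $\partial_v$. Together with
$\tg^{iJ}\tg_{Jk}=\delta^i_k$, this shows that
\begin{equation}\label{boundary}
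\tg^{vu}\neq0,\qquad\tg^{uu}=\tg^{ui}=0,\qquad\tg^{ij}=g^{ij}
\qquad\text{at }u=0.
\end{equation}

\begin{definition}
Use the coordinate $v$ given by the representative $0\in[\phi]$. A weighted
ambient space is \emph{adapted} if
\[
\tphi=-\rho v,\qquad\tg^{vi}=0,\qquad\tg^{vu}\equiv1.
\]
\end{definition}

\begin{lemma}\label{gauge}
Every weighted ambient space is ambient-equivalent to an adapted one.
\end{lemma}
\begin{proof}
By~\ref{homog} and~\ref{initial}, we have $\tphi=-\rho(v+f)$, where $f=f(x,u)$
vanishes at $u=0$. After pulling back by $(v,x,u)\mapsto(v-f,x,u)$, we have
$\tphi=-\rho v$. Then $d\tphi=-\rho\,dv+\lambda v\,du$, and so
\begin{equation}\label{Y}
-2\tY=\tR+\rho^2\tg^{vv}+2\lambda\rho\,(1-\tg^{vu})\,v+\lambda^2\tg^{uu}v^2.
\end{equation}
The coefficients of this polynomial in $v$ are independent of $v$, so each of
them is $\equiv0$.

Let $Z=\tg^{vi}\partial_i+\tg^{vu}\partial_u$ be the projection of $\tn v$ to
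$U$. By~\eqref{boundary}, it is transverse to $M\times\{0\}$. Let $\Psi$ be the
flowout of $W=Z$ if $\lambda=0$, and of $W=Z/\tg^{vu}$ if $\lambda\neq0$. In the
second case $Wu=1$, so $\Psi$ preserves $u$. In both cases
$\psi=\mathrm{id}_\bR\times\Psi$ is the identity on $\mG\times\{0\}$ and
preserves $v$, $\partial_v$ and $\rho$. After pulling back by $\psi$, we still
have $\tphi=-\rho v$, and now $W=\partial_u$. Hence $\tg^{vi}=0$. If
$\lambda=0$, then also $\tg^{vu}=1$. If $\lambda\neq0$, then $\tg^{vu}\equiv1$
by the linear coefficient in~\eqref{Y}.
\end{proof}

Uniqueness in Theorem~\ref{main} therefore reduces to the following statement,
which is proved in Section~\ref{sec:formal}.

\begin{theorem}\label{adapted-unique}
The metrics of any two adapted weighted ambient spaces for
$(M^n,g,[\phi],\lambda)$ satisfy $\tg_1\equiv\tg_2$.
\end{theorem}

\section{Formal theory}\label{sec:formal}
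In this section, we prove Theorems~\ref{model} and~\ref{adapted-unique}, and
deduce Theorem~\ref{main}.

\subsection{Existence}
\begin{proof}[Proof of Theorem~\ref{model}]
The Killing field $\partial_v$ is dual to the closed form $du$, so both are
parallel. In particular, \eqref{ansatz} is a pre-ambient space. We have
\[
\tg^{-1}=g_u^{-1}+\partial_u\otimes\partial_v+\partial_v\otimes\partial_u
-H\,\partial_v\otimes\partial_v,
\qquad
\tn_i\partial_j=\nabla_i\partial_j-\tfrac12g'_{ij}\,\partial_v,
\]
where $\nabla$ is the connection of $g_u$ and the second formula is Koszul's.
Since $\partial_v$ is parallel and orthogonal to the $\partial_l$, the curvature
of $\tg$ annihilates $\partial_v$, and its $ijkl$ components are those of $g_u$.
Taking traces gives $\tRic(\partial_v,\cdot)=0$, $\tRic_{ij}=(\Ric_u)_{ij}$ and
$\tR=R_u$. Also,
\begin{align*}
\tn^2\tphi(\partial_v,\cdot)&=d(\partial_v\tphi)=\lambda\,du,\\
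\tn^2_{ij}\tphi&=\nabla^2_{ij}\phi_u-\tfrac12\rho\,g'_{ij},\\
|\tn\tphi|^2&=|\nabla\phi_u|^2-2\rho(\phi_u'+\lambda v)-\rho^2H.
\end{align*}
Hence $\tP(\partial_v,\cdot)=0$, and~\eqref{flow} gives
\[
\tP_{ij}=(P_u)_{ij}-\tfrac12\rho\,g'_{ij}\equiv0,\qquad
\tY=Y_u+\rho\,\phi_u'+\tfrac12\rho^2H\equiv0.
\]
It follows that $\tr\tP\equiv0$ and
\[
\tP\equiv du\otimes\alpha+\alpha\otimes du,\qquad
\alpha:=\tP_{ui}\,dx^i+\tfrac12\tP_{uu}\,du.
\]
Since $L_{\partial_v}\tP=\tn^2(\partial_v\tphi)=\lambda\tn du=0$, the components
of $\alpha$ are independent of $v$. As $\partial_v$ is parallel,
$\tn_{\partial_v}\alpha=0$. Moreover $\dv_{\tphi}du=-\partial_v\tphi=\rho$. The
Bianchi identity~\eqref{bianchi} therefore reads
\[
0\equiv\dv_{\tphi}\tP\equiv\rho\,\alpha+(\dv_{\tphi}\alpha)\,du.
\]
Its $dx^i$ components give $\tP_{ui}\equiv0$. Then
$\dv_{\tphi}\alpha\equiv\frac12\rho\tP_{uu}$, and its $du$ component gives
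$\tP_{uu}\equiv0$.
\end{proof}

\subsection{Uniqueness}
Shrink $U$ so that $(x,\eps u)\in U$ whenever $(x,u)\in U$ and
$0\leq\eps\leq1$. For $0<\eps\leq1$, define the \emph{boost}
\[
\beta_\eps(v,x,u)=(v/\eps,x,\eps u),
\]
and put $w_v=1$, $w_i=0$, $w_u=-1$. For a contravariant two-tensor $S$ that is
independent of $v$, we have
\[
(\beta_\eps^*S)^{IJ}(x,u)=\eps^{w_I+w_J}S^{IJ}(x,\eps u).
\]
The same formula holds for covariant tensors with the opposite exponent. We say
that a $v$-independent tensor or function $S$ has \emph{order $m$} if
$\eps^{-m}\beta_\eps^*S$ extends to $\eps=0$, smoothly in all variables. By
Taylor's theorem, a function has order $m$ exactly when it is $O(u^m)$, and
\begin{equation}\label{order-m}
S\text{ has order }m\iff S^{IJ}=O(u^{m-w_I-w_J})\text{ for all }I,J.
\end{equation}
Let $E=E(\tg)$ be the tensor $\tRic-\lambda\tg+2\lambda\,du\,dv$ with both
indices raised by $\tg$.

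\begin{lemma}\label{boost}
Let $\tg_1,\tg_2$ be pre-ambient metrics on $\bR\times U$, and put
$h=\tg_1^{-1}-\tg_2^{-1}$. Then $h$ has order $0$. If $h$ has order $m\geq0$,
then so do $E_1-E_2$ and $\tR_1-\tR_2$.
\end{lemma}
\begin{proof}
Let $\tg$ be either metric. The only components of $\beta_\eps^*\tg$ that carry
a negative power of $\eps$ are $\eps^{-1}\tg_{vi}(x,\eps u)$ and
$\eps^{-2}\tg_{vv}(x,\eps u)$. By~\eqref{orders}, they are smooth up to
$\eps=0$. The determinant of $\beta_\eps^*\tg$ is $(\det\tg)(x,\eps u)\neq0$.
Thus $\beta_\eps^*\tg$ is a smooth family of metrics for $0\leq\eps\leq1$, and
so its inverse is smooth too. In particular, $h$ has order $0$.

If $h$ has order $m$, then the two families of inverse metrics agree modulo
$\eps^m$. The components of $E$ and the scalar curvature are fixed smooth
functions of the inverse metric and its first two derivatives. Their values on
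the two families therefore also agree modulo $\eps^m$. Since $\beta_\eps$
preserves $du\,dv$, these values are the pullbacks by $\beta_\eps$ of $E_1,E_2$
and $\tR_1,\tR_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{adapted-unique}]
Consider an adapted space. At $v=0$, we have
$\tn^2\tphi=-\rho\tn^2v+2\lambda\,du\,dv$, and hence
$\tP^{ab}=E^{ab}-\rho(\tn^2v)^{ab}$. The components $(\tn v)^a=\tg^{va}$ are
constant to infinite order, and $\tg$ is independent of $v$. Therefore
\[
2(\tn^2v)^{ab}=-\big(L_{\tn v}\,\tg^{-1}\big)^{ab}\equiv-\partial_u\tg^{ab}.
\]
So $\tP\equiv0$ and the constant coefficient in~\eqref{Y} give
\begin{equation}\label{evolution}
\rho\,\partial_u\tg^{ab}\equiv-2E^{ab},\qquad\rho^2\,\tg^{vv}\equiv-\tR.
\end{equation}

Now let $h=\tg_1^{-1}-\tg_2^{-1}$. It has order $0$ by Lemma~\ref{boost}.
Suppose that it has order $m\geq0$. Subtracting the two copies
of~\eqref{evolution}, and using Lemma~\ref{boost} and~\eqref{order-m}, we get
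\[
\partial_uh^{ab}=O(u^{m-w_a-w_b}),\qquad h^{vv}=O(u^m).
\]
Here $m-w_a-w_b\geq0$, and $h^{ab}$ vanishes at $u=0$ by~\eqref{boundary}.
Integrating in $u$ gives $h^{ab}=O(u^{m+1-w_a-w_b})$. Finally, $h^{va}\equiv0$
because both spaces are adapted. By~\eqref{order-m}, $h$ has order $m+1$. Hence
$h$ has every order, which means that $h\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
With $H=0$, the system~\eqref{flow} is
\[
(g_u',\phi_u')\equiv\rho^{-1}(2P_u,-Y_u).
\]
The right side contains no $u$-derivatives, so its $k$th Taylor coefficient
depends only on the coefficients of $(g_u,\phi_u)$ up to the $k$th. Thus there
is a formal solution starting at $(g,\phi)$. Realize it by a smooth family using
Borel's lemma, and let $U$ be the open set on which $\rho>0$ and $g_u$ is
positive definite. Theorem~\ref{model} now gives a weighted ambient space.

By Lemma~\ref{gauge}, any two weighted ambient spaces are equivalent to adapted
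ones. These have the same potential $-\rho v$, and their metrics agree to
infinite order by Theorem~\ref{adapted-unique}. Hence the two spaces are
ambient-equivalent.
\end{proof}

\begin{remark}
Theorem~\ref{main} remains true if condition~\ref{straight} is dropped from
Definition~\ref{ambient}, because it follows from the other conditions and
$\tP\equiv0$. To see this, put $K=\partial_v$ and work along $u=0$, whose
tangent space is $K^\perp$. For tangent fields $X$ and $X'$, the expression
$\tg(\tn_XK,X')=-\tg(K,\tn_XX')$ is both skew and symmetric, so it vanishes.
Thus $\tn_XK$ is a multiple of $K$; write $\tn_KK=\kappa K$. The curvature
operator $X\mapsto\widetilde{\mathrm{Rm}}(X,K)K$ takes values in $K^\perp$, maps
$K^\perp$ into $\bR K$, and kills $K$. It is therefore nilpotent, and
$\tRic(K,K)=0$. Hence $0=\tP(K,K)=-\kappa\,K\tphi=\kappa$.
\end{remark}

\end{document}
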